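\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\A}{\mathbf A}
\newcommand{\dd}{\mathbf d}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\wW}{\widehat W}
\DeclareMathOperator{\ch}{ch}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Que}[Th]{Question}
\numberwithin{equation}{section}

\title[Growth of affine Kazhdan--Lusztig coefficients]{Minimal degenerations of nilpotent orbits and growth of affine Kazhdan--Lusztig coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the leading coefficients $\mu(y,w)$ of Kazhdan--Lusztig polynomials need not be bounded on a fixed affine Weyl group. In fact they are unbounded in every irreducible type other than $\widetilde A$, with at most twelve exceptions of small rank. In the opposite direction we prove that, in every type, the values at $1$ of all Kazhdan--Lusztig polynomials and inverse Kazhdan--Lusztig polynomials grow at most polynomially with the length. The upper bound controls multiplicities by comparing asymptotic data, following the approach of Arakawa, van Ekeren and Moreau to collapsing levels. It uses the high temperature behaviour of characters of affine Verma modules. The lower bound compares two cells whose nilpotent orbits form a minimal degeneration.
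\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials of affine Weyl groups govern characters of affine Lie algebras, of quantum groups at roots of unity and of algebraic groups in large characteristic. They also record the singularities of affine Schubert varieties. This article is about the size of these polynomials when the group is fixed and its elements become long.

\subsection{Affine Weyl groups and leading coefficients}
Let $\g$ be a complex simple Lie algebra with root system $\Delta$, Weyl group $W_0$ and $N$ positive roots. The affine Weyl group $W=W_0\ltimes\Z\Delta$ is a Coxeter group, with simple reflections $S$ and length function $l$. With this convention $W$ has type $\widetilde B_r$ for $\g=\mathfrak{sp}_{2r}$ and type $\widetilde C_r$ for $\g=\mathfrak{so}_{2r+1}$.

Let $P_{y,w}$ be the Kazhdan--Lusztig polynomials \cite{KL} and $Q_{y,w}$ the inverse polynomials. For $y<w$, the \emph{leading coefficient} $\mu(y,w)$ is the coefficient of $q^{(l(w)-l(y)-1)/2}$ in $P_{y,w}$. These integers are the edge weights of the $W$-graph. They are also the dimensions of the first extension groups between simple Iwahori-constructible perverse sheaves on the affine flag variety.

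Cline, Parshall and Scott \cite{CPS} proved that $\mu$ is bounded on pairs of elements that are maximal in their $W_0$-cosets, and used this to bound first cohomology groups. Scott and Xi \cite{SX} obtained a bound on the whole lowest two-sided cell. Parshall and Scott \cite{PS} bounded each $\operatorname{Ext}^m$ between simple modules of a quantum group. In type $\widetilde A$, Xi \cite{Xi} showed that $\mu(y,w)\le1$ when Lusztig's $a$-function is smaller at $y$ than at $w$. On the other side, Lusztig \cite{L97} found a vertex of infinite valency in the $W$-graph of type $\widetilde B_2$, and large values of $\mu$ have been obtained by increasing the rank \cite{SX,Lu}.

These works leave open whether $\mu$ is bounded on all of $W$. To our knowledge, no affine Weyl group with unbounded $\mu$ was known. Our first theorem answers the question in the negative. Set
\[
M(n)=\max\{\mu(y,w): y<w,\ l(w)\le n\}.
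\]

\begin{Th}\label{Th:main}
For each of the following types there is $K>0$ such that $M(n)\ge n^e/K$ for all large $n$. In particular $\mu$ is unbounded on $W$.
\[
\begin{array}{c|ccccccc}
W&\widetilde B_r\ (r\ge5)&\widetilde C_r\ (r\ge7)&\widetilde D_r\ (r\ge8)&\widetilde F_4&\widetilde E_6&\widetilde E_7&\widetilde E_8\\ \hline
e&r-4&\lfloor\frac{r-5}{2}\rfloor&\lfloor\frac{r-6}{2}\rfloor&1&1&3&8
\end{array}
\]
\end{Th}

\subsection{Asymptotic data and polynomial growth}
Our method for the upper bound comes from the work of Arakawa, van Ekeren and Moreau on collapsing levels of $W$-algebras \cite[Theorem 1.1 and Section 3]{AEM}. They compare two characters as $\tau\downarrow0$. Every simple constituent contributes a positive asymptotic dimension, so the comparison bounds multiplicities without any knowledge of generators and relations.

We apply this idea to Verma modules of negative level, letting $\tau$ tend to $0$ at a rate tied to the highest weight. The result is the following.

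\begin{Th}\label{Th:upper}
For every irreducible affine Weyl group there is $K>0$ such that
\[
\sum_{y\le x\le w}P_{y,x}(1)\,Q_{x,w}(1)\le K\,(1+l(w))^{2N}\qquad(w\in W).
\]
In particular $P_{y,w}(1)$, $Q_{y,w}(1)$ and $\mu(y,w)$ are all at most $K(1+l(w))^{2N}$.
\end{Th}

In type $\widetilde A_1$ the sum equals $2l(w)^2+1$, so there the exponent is attained. When $w$ is maximal in its double $W_0$-coset, polynomial growth of $P_{y,w}(1)$ follows from Lusztig's formula for weight multiplicities \cite{L83}. For general $w$, Bott--Samelson resolutions give only an exponential bound, and we know of no earlier polynomial one.

\subsection{Minimal degenerations}
Two-sided cells of $W$ correspond to nilpotent orbits of $\g$. For an orbit $\OO$, let $\g^\natural$ be the centraliser of an associated $\mathfrak{sl}_2$-triple. Let $\nu(\OO)$ be the number of positive roots of the reductive Lie algebra $\g^\natural$, and put
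\[
\beta(\OO)=\nu(\OO)+\operatorname{rank}\g^\natural .
\]
We call $\OO$ a \emph{minimal degeneration} of $\OO'$ if it lies strictly below $\OO'$ in the closure order, with no orbit in between. Theorem \ref{Th:main} is a consequence of the next criterion.

\begin{Th}\label{Th:criterion}
Let $\OO$ be a minimal degeneration of $\OO'$, and assume that $e=\nu(\OO')-\beta(\OO)$ is positive. There is $K>0$ such that, for all large $n$, one can find $z<y$ in the cells of $\OO$ and $\OO'$ respectively, with $l(y)\le n$ and $\mu(z,y)\ge n^e/K$.
\end{Th}

Here we use a positive dimension function. For rational vertex algebras, ratios of asymptotic dimensions are Frobenius--Perron dimensions \cite[Section 2]{AEM}, and a dimension of the latter kind can be attached to any cell. A comparison of growth rates shows that the cell of $\OO'$ contains elements which have large dimension with respect to the cell of $\OO$. The cell of $\OO$ has too few elements to account for this dimension unless some multiplicities are large.

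The structure of cells that we need is due to Lusztig, Bezrukavnikov and Ostrik. Perron--Frobenius arguments on cells appear in \cite{KM}.

\subsection{Related problems}
We do not decide whether $\mu$ is bounded in type $\widetilde A$, nor in the twelve types $\widetilde G_2$, $\widetilde B_2,\widetilde B_3,\widetilde B_4$, $\widetilde C_3,\dots,\widetilde C_6$, $\widetilde D_4,\dots,\widetilde D_7$. For $\mathfrak{sl}_r$ our criterion never applies (Remark \ref{Rem:A}), although for $r\ge32$ we show that extension groups of some fixed degree are unbounded (Proposition \ref{Pro:A}).

\begin{Que}
Is $\mu$ bounded on each affine Weyl group of type $\widetilde A$? In the other types, what is the order of growth of $M(n)$?
\end{Que}

\subsection*{Plan of the article}
Section \ref{sec:Verma} contains the proof of Theorem \ref{Th:upper}. In Section \ref{sec:cells} we attach a dimension to each cell and compare the growth of different cells. Theorem \ref{Th:criterion} is proved in Section \ref{sec:criterion}. It is applied to the classical types in Section \ref{sec:classical} and to the exceptional types in Section \ref{sec:exceptional}.

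Throughout, $K$ denotes a positive constant that depends only on $\g$ and on choices made once and for all. Its value may change from line to line.

\section{Asymptotics of affine Verma modules}\label{sec:Verma}

Let $\mathfrak a$ be the Langlands dual of $\g$. Then $W$ is the Weyl group of the untwisted affine Lie algebra $\widehat{\mathfrak a}$. We use the standard notation $\alpha_i,\delta,\Lambda_0,\widehat\rho$ and $(\ |\ )$ of \cite{Kac}.

Let $E$ be the real span of the roots of $\mathfrak a$. The group $W$ acts by isometries on $E\cong(\Lambda_0+E+\R\delta)/\R\delta$. Its fundamental alcove is
\[
\mathcal A=\{a\in E:(\alpha_i\,|\,\Lambda_0+a)>0\text{ for all }i\},
\]
and $0\in\overline{\mathcal A}$. The sign $\eps(y)=(-1)^{l(y)}$ is the determinant of the linear part of $y$. In the group algebra $\R[W]$ put
\[
L_x=\sum_{y\le x}\eps(xy)P_{y,x}(1)\,y .
\]
By the definition of the inverse polynomials,
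\begin{equation}\label{eq:inverse}
w=\sum_{x\le w}Q_{x,w}(1)\,L_x .
\end{equation}
Recall that $P_{y,x}$ has nonnegative coefficients \cite{KL80}. We write $M(\lambda)$ for the Verma module of $\widehat{\mathfrak a}$ of highest weight $\lambda$, and $L(\lambda)$ for its simple quotient.

\begin{Th}[\cite{KT}]\label{Th:KT}
If $\langle\Lambda,\alpha_i^\vee\rangle\in\Z_{<0}$ for all $i$, then
\[
\ch L(x\Lambda-\widehat\rho)=\sum_{y\le x}\eps(xy)P_{y,x}(1)\ch M(y\Lambda-\widehat\rho)\qquad(x\in W).
\]
\end{Th}

Thus $Q_{x,w}(1)$ is the multiplicity of $L(x\Lambda-\widehat\rho)$ in $M(w\Lambda-\widehat\rho)$, and so it is nonnegative.

For $g=\sum_yg_y\,y\in\R[W]$, $t>0$ and $a,b\in E$, define
\[
|g|=\sum_y|g_y|,\qquad \Xi_t(g;a,b)=\sum_yg_y\,e^{t|yb-a|^2}.
\]
The next statement is an affine counterpart of the total positivity of Kazhdan--Lusztig immanants \cite{RS}.

\begin{Pro}\label{Pro:positive}
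We have $\Xi_t(L_x;a,b)\ge0$ for all $x\in W$, $t>0$ and $a,b\in\overline{\mathcal A}$.
\end{Pro}

\begin{proof}
By continuity we may assume that $a,b\in\mathcal A$ and that $\kappa b$ is an integral weight of $\mathfrak a$ for some integer $\kappa>0$. Then $\Lambda=-\kappa(\Lambda_0+b)$ satisfies the hypothesis of Theorem \ref{Th:KT}.

Put $z=\Lambda_0+a$ and $T=2t/\kappa$, and specialise characters by $e^\lambda\mapsto e^{T(\lambda|z)}$. This is the value at $\tau=\mathrm iT/2\pi$. As $a\in\mathcal A$, the characters of Verma modules converge, and $\ch M(y\Lambda-\widehat\rho)$ becomes $e^{T(y\Lambda|z)}$ times a positive number independent of $y$.

The vectors $u=y(\Lambda_0+b)$ and $z$ have level one, so $(u-z|u-z)=|yb-a|^2$. Since $(u|u)$ does not depend on $y$, we obtain
\[
(y\Lambda|z)=\tfrac\kappa2|yb-a|^2+\text{const}.
\]
Hence $\Xi_t(L_x;a,b)$ is a positive multiple of the specialised character of $L(x\Lambda-\widehat\rho)$, which is a sum of nonnegative terms.
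\end{proof}

The coefficients of $L_x$ alternate in sign, so there is a great deal of cancellation in $\Xi_t(L_x;a,b)$. The following estimate limits it.

\begin{Pro}\label{Pro:norm}
There is $K$ with the following property. Let $n\ge1$, and let $g\in\R[W]$ be supported on elements of length at most $n$. Assume that the numbers $\eps(y)g_y$ are all nonnegative or all nonpositive. Then, with $t=n^{-2}$,
\[
|g|\le K n^{2N}\sup_{a,b\in\overline{\mathcal A}}|\Xi_t(g;a,b)|+\frac Kn\,|g| .
\]
\end{Pro}

\begin{proof}
Let $\pi$ be the product of the positive roots of $\mathfrak a$. It is a $W_0$-anti-invariant polynomial of degree $N$ on $E$. Put $f(a,b)=\Xi_t(g;a,b)$ and
\[
I=\big(\pi(\partial_a)\pi(\partial_b)f\big)(0,0).
\]
We estimate $|I|$ from both sides.

Let $\varphi(v)=e^{t|v|^2}$. By anti-invariance,
\[
I=(-1)^N\sum_y\eps(y)g_y\,\big(\pi(\partial)^2\varphi\big)(y0).
\]
If $Z$ is a standard Gaussian vector in $E$, then $\varphi(v)=\mathbb E\,e^{\sqrt{2t}\,(v|Z)}$. Using the symmetry $Z\mapsto-Z$, we get
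\[
\big(\pi(\partial)^2\varphi\big)(v)=(2t)^N\,\mathbb E\big[\pi(Z)^2\cosh\big(\sqrt{2t}\,(v|Z)\big)\big]\ge(2t)^N\,\mathbb E\big[\pi(Z)^2\big].
\]
All terms of $I$ therefore have the same sign, and
\begin{equation}\label{eq:Ilower}
|I|\ge n^{-2N}|g|/K .
\end{equation}

If $l(y)\le n$ and $a,b\in\overline{\mathcal A}$, then $|yb-a|\le Kn$. As $\varphi(v)=e^{|v/n|^2}$, every derivative of $f$ of order $2N+1$ is bounded by $Kn^{-2N-1}|g|$ on the convex set $\overline{\mathcal A}\times\overline{\mathcal A}$. So on this set $f$ differs by at most $Kn^{-2N-1}|g|$ from its Taylor polynomial $p$ of degree $2N$ at $(0,0)$.

The supremum over $\overline{\mathcal A}\times\overline{\mathcal A}$ is a norm on the finite-dimensional space of polynomials of degree at most $2N$, and $I$ is a fixed linear functional of $p$. Hence
\[
|I|\le K\sup|p|\le K\sup|f|+Kn^{-2N-1}|g| .
\]
Together with \eqref{eq:Ilower}, this proves the assertion.
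\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:upper}]
Let $n=1+l(w)$ and $t=n^{-2}$. Split \eqref{eq:inverse} as $w=g^++g^-$, where
\[
g^\pm=\sum_{\eps(x)=\pm1}Q_{x,w}(1)\,L_x .
\]
The coefficient of $y$ in $g^\pm$ is zero or has the sign $\pm\eps(y)$. Thus $|g^+|+|g^-|$ is the sum to be estimated, and Proposition \ref{Pro:norm} applies to both $g^+$ and $g^-$.

By Proposition \ref{Pro:positive}, for $a,b\in\overline{\mathcal A}$ we have
\[
0\le\Xi_t(g^\pm;a,b)\le\Xi_t(w;a,b)=e^{|wb-a|^2/n^2}\le K .
\]
Therefore $|g^\pm|\le Kn^{2N}+K|g^\pm|/n$. For $n\ge2K$ this gives $|g^\pm|\le2Kn^{2N}$, and only finitely many $w$ remain.
\end{proof}

\begin{Co}
The Verma module $M(w\Lambda-\widehat\rho)$ of Theorem \ref{Th:KT} has length at most $K(1+l(w))^{2N}$. The same bound holds for the number of Weyl factors of the indecomposable tilting module labelled by $w$ in a regular block of the quantum group of $\g$, at any root of unity where Soergel's character formula \cite{So} holds.
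\end{Co}

\begin{proof}
The length is $\sum_xQ_{x,w}(1)$. By Soergel's formula, the Weyl multiplicities are the sums $\sum_{u\in W_0}\eps(u)P_{uy,w}(1)$, where $y$ runs over the minimal coset representatives.
\end{proof}

\section{Dimensions and growth of two-sided cells}\label{sec:cells}

Let $G$ be the simply connected group of $\g$ and $X$ its weight lattice. It is convenient to pass to the extended group $\wW=W_0\ltimes X=\Omega\ltimes W$, where $\Omega$ is the finite group of elements of length zero. For $\omega\in\Omega$ and $y,x\in W$ one sets $P_{\omega y,\omega x}=P_{y,x}$, and the polynomials vanish on pairs in different cosets of $W$. Left multiplication by $\Omega$ thus preserves lengths and $\mu$. It also preserves two-sided cells. So it suffices to prove Theorem \ref{Th:criterion} in $\wW$.

The elements $C_x=\sum_yP_{y,x}(1)\,y$ form a basis of $\Z[\wW]$. Write
\[
C_xC_y=\sum_zh_{x,y}^z\,C_z .
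\]
We use the following standard properties \cite{KL,L85}.
\begin{itemize}
\item The $h_{x,y}^z$ are nonnegative integers, which vanish unless $l(z)\le l(x)+l(y)$. Moreover $h_{x,y}^z=h_{y^{-1},x^{-1}}^{z^{-1}}$.
\item If $x=\omega s_1\cdots s_k$ is a reduced expression, then $C_x$ occurs in $C_\omega C_{s_1}\cdots C_{s_k}$.
\item If $s\in S$ and $z\ne y$, then either $h_{y,s}^z\le1$, or $z<y$ and $h_{y,s}^z=\mu(z,y)$.
\end{itemize}
In a ring with a given basis, $\xi\succeq\xi'$ means that $\xi-\xi'$ has nonnegative coefficients.

One writes $z\le_{LR}y$ if $C_z$ occurs in $C_uC_yC_v$ for some $u,v$. The classes of this preorder are the two-sided cells. They are partially ordered, and each is stable under inversion. The following theorem collects what we need about them.

\begin{Th}\label{Th:cells}
\ 
\begin{enumerate}
\item {\rm(\cite[Theorem 4.8]{L89}, \cite[Theorem 4(b)]{B09})} There is a bijection $\bc\mapsto\OO_\bc$ from two-sided cells to nilpotent orbits, such that $\bc\le\bc'$ if and only if $\OO_\bc\subset\overline{\OO}_{\bc'}$.

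\item {\rm(\cite{L87})} Each cell has an associated ring $J_\bc$ with basis $(t_x)_{x\in\bc}$. Its structure constants, defined by $t_xt_y=\sum_z\gamma_{x,y}^zt_z$, are integers satisfying
\[
0\le\gamma_{x,y}^z\le h_{x,y}^z,\qquad\gamma_{x,y}^z=\gamma_{z,y^{-1}}^x .
\]
The map $t_x\mapsto t_{x^{-1}}$ is an anti-automorphism. The unit is $\sum_{d\in\mathcal D_\bc}t_d$, for a finite set $\mathcal D_\bc\subset\bc\cap W$.

\item {\rm(\cite[2.4]{L87}; see also \cite[Section 2]{BKK})} There is a ring homomorphism $\phi_\bc\colon\Z[\wW]\to J_\bc$ such that
\[
\phi_\bc(C_x)\,t_y=\sum_{z\in\bc}h_{x,y}^z\,t_z\qquad(x\in\wW,\ y\in\bc).
\]

\item {\rm(\cite[Theorem 4 and \S5.1]{BO})} Let $F_\bc$ be the centraliser in $G$ of an $\mathfrak{sl}_2$-triple for $\OO_\bc$. There is a finite-dimensional semisimple algebra $B$, with a rational action of $F_\bc$, such that $J_\bc$ is the Grothendieck ring of finite-dimensional $F_\bc$-equivariant $B$-bimodules under $\otimes_B$. The $t_z$ are the classes of the simple bimodules $M_z$.

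\item {\rm(\cite{B04}; see \cite[\S\S3.4, 4.3]{BO})} There is an injection $V\mapsto y(V)$ from the irreducible representations of $F_\bc$ to $\bc$, such that $[V]\mapsto t_{y(V)}$ is multiplicative on the representation ring of $F_\bc$.
\end{enumerate}
\end{Th}

We write $\nu(\bc)=\nu(\OO_\bc)$ and $\beta(\bc)=\beta(\OO_\bc)$. Multiplying the formula in (3) by the unit gives
\begin{equation}\label{eq:phi}
\phi_\bc(C_x)=\sum_{d\in\mathcal D_\bc}\sum_{z\in\bc}h_{x,d}^z\,t_z .
\end{equation}
In particular $\phi_\bc$ preserves $\succeq$. For $z\in\bc$ we have $t_z=\sum_dt_zt_d$, so by (2)
\begin{equation}\label{eq:occurs}
\phi_\bc(C_z)\succeq t_z .
\end{equation}

Write $B=\bigoplus_i\operatorname{End}(V_i)$. Forgetting the group action, a bimodule has the form $\bigoplus_{i,j}V_i\otimes M_{ij}\otimes V_j^*$. The matrix $(\dim M_{ij})$ defines a ring homomorphism from $J_\bc$ to integer matrices. Let $\dd_\bc\colon J_\bc\to\Z$ be the sum of the entries of this matrix. Then $\dd_\bc$ is additive, and
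\begin{equation}\label{eq:d}
1\le\dd_\bc(t_z)\le\dim M_z,\qquad\dd_\bc(jj')\le\dd_\bc(j)\,\dd_\bc(j')\quad\text{for }j,j'\succeq0 .
\end{equation}
The role of the asymptotic dimension will be played by
\[
\A_\bc=\dd_\bc\circ\phi_\bc\colon\Z[\wW]\to\Z .
\]
This map is additive. On elements $\succeq0$ it is nonnegative and submultiplicative.

\begin{Lem}\label{Lem:count}
For $n\ge1$ we have $\displaystyle\sum_{z\in\bc,\ l(z)\le n}\dd_\bc(t_z)\le Kn^{\beta(\bc)}$.
\end{Lem}

\begin{proof}
Put $F=F_\bc$. Fix a maximal torus of $F$ and a norm on its character lattice. For a bimodule $M$, let $r(M)$ be the largest norm of a weight of $M$. Since $M\otimes_BM'$ is a quotient of $M\otimes M'$, we have $r(M\otimes_BM')\le r(M)+r(M')$.

Let $z=\omega s_1\cdots s_k$ be reduced. By \eqref{eq:occurs}, $t_z$ occurs in $\phi_\bc(C_\omega)\phi_\bc(C_{s_1})\cdots\phi_\bc(C_{s_k})$. The factors belong to a fixed finite set. So $r(M_z)\le Kn$ whenever $l(z)\le n$.

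A simple bimodule containing the irreducible $F$-module $V$ is a quotient of $B\otimes V\otimes B$. The simple bimodules containing $V$ thus have total dimension at most $(\dim B)^2\dim V$. By \eqref{eq:d}, it remains to bound $\sum\dim V$ over the irreducible $V$ whose weights have norm at most $Kn$.

For the identity component $F^\circ$ there are $O(n^{\operatorname{rank}F})$ possible highest weights. By Weyl's formula, each of the corresponding modules has dimension $O(n^{\nu(\bc)})$. Every irreducible $F$-module is a summand of the module induced from one of its $F^\circ$-constituents. Passing to $F$ therefore multiplies the sum by at most $[F:F^\circ]$.
\end{proof}

Inside a single cell, multiplication by $C_s$ produces only boundedly many terms.

\begin{Lem}\label{Lem:inside}
For all $y\in\bc$ and $s\in S$,
\[
\sum_{z\in\bc}h_{y,s}^z\le K,\qquad\sum_{z\in\bc}h_{y,s}^z\,\dd_\bc(t_z)\le K\,\dd_\bc(t_y).
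\]
\end{Lem}

\begin{proof}
Apply the anti-automorphism to Theorem \ref{Th:cells}(3). This gives $\sum_{z\in\bc}h_{y,s}^zt_z=t_yj_s$, where $j_s\succeq0$ does not depend on $y$. The second inequality now follows from \eqref{eq:d}.

For the first, it is enough to bound $\sum_z\gamma_{y,u}^z$ for fixed $u\in\bc$. If $\gamma_{y,u}^z\ne0$, then $t_y$ occurs in $t_zt_{u^{-1}}$, so $\dd_\bc(t_y)\le\dd_\bc(t_z)\dd_\bc(t_{u^{-1}})$. Hence
\[
\dd_\bc(t_y)\sum_z\gamma_{y,u}^z\le\dd_\bc(t_yt_u)\,\dd_\bc(t_{u^{-1}})\le\dd_\bc(t_y)\,\dd_\bc(t_u)\,\dd_\bc(t_{u^{-1}}),
\]
and we divide by $\dd_\bc(t_y)$.
\end{proof}

We now come to the comparison of growth. Measured by $\A_\bc$, the powers of an element of a higher cell grow at least as fast as they do inside their own cell.

\begin{Pro}\label{Pro:growth}
Let $\bc\le\bc'$. For every $n\ge1$ there is $y\in\bc'$ such that
\[
l(y)\le Kn\qquad\text{and}\qquad\A_\bc(C_y)\ge n^{\nu(\bc')}.
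\]
\end{Pro}

\begin{proof}
First we show that $\A_\bc(C_x)\ge1$ for all $x\in\bc'$. Take $z\in\bc$, and $u,v$ with $C_uC_xC_v\succeq C_z$. By \eqref{eq:occurs},
\[
1\le\A_\bc(C_z)\le\A_\bc(C_u)\,\A_\bc(C_x)\,\A_\bc(C_v).
\]
So the integer $\A_\bc(C_x)$ is positive.

Put $F=F_{\bc'}$, and let $\lambda$ be the sum of the positive roots of $F^\circ$. Fix an irreducible $F$-module $V$ containing the $F^\circ$-module of highest weight $\lambda$. Then $V^{\otimes n}$ has an irreducible constituent $V_n$ containing the $F^\circ$-module of highest weight $n\lambda$. By Weyl's formula,
\[
\dim V_n\ge(2n+1)^{\nu(\bc')}.
\]

Let $y=y(V_n)$ and $y^*=y(V_n^*)$, as in Theorem \ref{Th:cells}(5) for $\bc'$. Since $\gamma\le h$, the element $C_y$ occurs in $(C_{y(V)})^n$. Thus $l(y)\le n\,l(y(V))$, and likewise $l(y^*)\le n\,l(y(V^*))$.

Let $m_k$ be the dimension of the space of $F$-invariants in $(V_n\otimes V_n^*)^{\otimes k}$, and let $x=y(\C)$ correspond to the trivial module. Using $\gamma\le h$ again, we have $(C_yC_{y^*})^k\succeq m_kC_x$. Applying $\A_\bc$ gives
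\[
\big(\A_\bc(C_y)\,\A_\bc(C_{y^*})\big)^k\ge m_k\,\A_\bc(C_x)\ge m_k .
\]

Now $m_k$ is the integral of $|\chi_{V_n}|^{2k}$ over a maximal compact subgroup of $F$. Therefore $m_k^{1/k}\to\max|\chi_{V_n}|^2=(\dim V_n)^2$ as $k\to\infty$. It follows that
\[
\A_\bc(C_y)\,\A_\bc(C_{y^*})\ge(\dim V_n)^2,
\]
so one of $y$, $y^*$ has the required properties.
\end{proof}

\section{The criterion}\label{sec:criterion}

Let $\OO$ be a minimal degeneration of $\OO'$, and let $\bc$, $\bc'$ be the corresponding cells. By Theorem \ref{Th:cells}(1), we have $\bc<\bc'$ and no cell lies strictly between them.

Let $M_{\bc,\bc'}(n)$ be the maximum of $1$ and the numbers $\mu(z,y)$, for $z\in\bc$, $y\in\bc'$ with $z<y$ and $l(y)\le n$. Fix $k\ge1$ with $l(d)\le k$ for all $d\in\mathcal D_\bc$.

\begin{Pro}\label{Pro:flux}
Let $y\in\bc'$ and $n=l(y)+k$. Then
\[
\A_\bc(C_y)\le K\,n^{\beta(\bc)}\,M_{\bc,\bc'}(n).
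\]
\end{Pro}

\begin{proof}
By \eqref{eq:phi}, it suffices to bound $\sum_{z\in\bc}h_{y,d}^z\,\dd_\bc(t_z)$ for each $d\in\mathcal D_\bc$. Choose a reduced expression $d=s_1\cdots s_m$, so that $m\le k$. For $0\le i\le m$ write
\[
C_yC_{s_1}\cdots C_{s_i}=\sum_u\xi_i(u)\,C_u,
\]
and put
\[
a_i=\sum_{u\in\bc'}\xi_i(u),\qquad b_i=\sum_{u\in\bc}\xi_i(u)\,\dd_\bc(t_u).
\]
Then $a_0=1$ and $b_0=0$. Since $C_{s_1}\cdots C_{s_m}\succeq C_d$, the sum to be bounded is at most $b_m$.

Every $u$ with $\xi_{i-1}(u)\neq0$ has length at most $n-1$ and lies in a cell $\le\bc'$. The product $C_uC_{s_i}$ can contribute to $a_i$ or $b_i$ only if this cell is also $\ge\bc$. As the degeneration is minimal, only $u\in\bc$ and $u\in\bc'$ need be considered. Moreover, elements of $\bc$ do not contribute to $a_i$.

Lemma \ref{Lem:inside} for $\bc'$ gives $a_i\le Ka_{i-1}$. The same lemma for $\bc$ shows that the elements $u\in\bc$ contribute at most $Kb_{i-1}$ to $b_i$.

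Finally, let $u\in\bc'$ and $z\in\bc$. Then $h_{u,s_i}^z\le M_{\bc,\bc'}(n)$, and this coefficient vanishes unless $l(z)\le n$. By Lemma \ref{Lem:count},
\[
b_i\le Kb_{i-1}+K\,a_{i-1}\,n^{\beta(\bc)}M_{\bc,\bc'}(n).
\]
The assertion follows after $m\le k$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:criterion}]
Propositions \ref{Pro:growth} and \ref{Pro:flux} give an integer $K$ such that
\[
n^{\nu(\bc')}\le K\,n^{\beta(\bc)}\,M_{\bc,\bc'}(Kn)\qquad(n\ge1).
\]
The function $M_{\bc,\bc'}$ is nondecreasing. So, after enlarging $K$, we have $M_{\bc,\bc'}(n)\ge n^e/K$ for all large $n$. Since $e>0$, this eventually exceeds $1$, and the maximum is then attained by some $\mu(z,y)$.
\end{proof}

\section{Leading coefficients in the classical types}\label{sec:classical}

We recall some facts from \cite[Chapters 5 and 6]{CM}. Put $j=1$ for $\mathfrak{sp}_m$ and $j=2$ for $\mathfrak{so}_m$. Nilpotent orbits are labelled by the partitions of $m$ in which every part congruent to $j$ modulo $2$ has even multiplicity. (Very even partitions label two orbits, but they will not occur.) The closure order is the dominance order. A part of multiplicity $i$ contributes a factor $\mathfrak{sp}_i$ to $\g^\natural$ if it is congruent to $j$ modulo $2$, and a factor $\mathfrak{so}_i$ otherwise.

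Take $(k,\epsilon)=(6,0)$ in the symplectic case, and $k\in\{7,9\}$, $\epsilon\in\{0,1\}$ in the orthogonal case. For $b\ge1$ consider the partitions
\[
\lambda'=(k,\ j^{2b},\ 1^\epsilon),\qquad\lambda=(k-2,\ (j+1)^2,\ j^{2b-2},\ 1^\epsilon).
\]

\begin{Lem}\label{Lem:classical}
The orbit $\OO_\lambda$ is a minimal degeneration of $\OO_{\lambda'}$, and
\[
\nu(\OO_{\lambda'})-\beta(\OO_\lambda)=b-1 .
\]
\end{Lem}

\begin{proof}
Both partitions satisfy the multiplicity condition, and $\lambda<\lambda'$. Their partial sums agree from the third on. So a partition lying strictly between them has the same parts from the fourth on, and it begins with
\[
(k-1,\ j+1,\ j)\qquad\text{or}\qquad(k-2,\ j+2,\ j).
\]
The part $k-1$ in the first case, and the part $j+2$ in the second, is congruent to $j$ modulo $2$ and occurs exactly once. Neither partition labels an orbit, which proves minimality.

The centralisers are $\mathfrak{sp}_{2b}$ for $\lambda'$ and $\mathfrak{so}_2\times\mathfrak{sp}_{2b-2}$ for $\lambda$. Hence $\nu(\OO_{\lambda'})=b^2$ and $\beta(\OO_\lambda)=b(b-1)+1$.
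\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main} in the classical types]
For $\mathfrak{sp}_{2r}$ we have $b=r-3$, so $e=r-4$.

For $\mathfrak{so}_m$ we need $m=k+\epsilon+4b$. As $k+\epsilon$ takes the values $7,8,9,10$, every $m\ge15$ is obtained with $b=\lfloor(m-7)/4\rfloor\ge2$. Then $e=\lfloor(m-11)/4\rfloor$. This equals $\lfloor(r-5)/2\rfloor$ for $m=2r+1$, and $\lfloor(r-6)/2\rfloor$ for $m=2r$. Now apply Theorem \ref{Th:criterion}.
\end{proof}

We turn to $\mathfrak{sl}_r$. Here a partition with multiplicities $m_i$ has
\[
\nu=\sum_i\binom{m_i}2,\qquad\beta=\sum_i\binom{m_i+1}2-1 .
\]

\begin{Rem}\label{Rem:A}
A minimal degeneration in $\mathfrak{sl}_r$ moves a single box. It lowers each multiplicity by at most one, and raises at least one of them. So $\beta(\OO)\ge\nu(\OO')$, and Theorem \ref{Th:criterion} gives no information.
\end{Rem}

Nevertheless, a weaker form of unboundedness holds. Put $p_{u,y}=v^{l(y)-l(u)}P_{u,y}(v^{-2})$, and define integers $e_i(y,z)$ by
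\[
\sum_{i\ge0}e_i(y,z)\,v^i=\sum_up_{u,y}\,p_{u,z}.
\]
Then $e_1(y,z)=\mu(z,y)$ for $z<y$. In general $e_i(y,z)$ is the dimension of $\operatorname{Ext}^i$ between the simple perverse sheaves labelled by $y$ and $z$.

\begin{Pro}\label{Pro:A}
Let $\g=\mathfrak{sl}_r$ with $r\ge32$. There is an $i$ such that $e_i$ is unbounded on $W\times W$.
\end{Pro}

\begin{proof}
Write $r=2a+b$ with $b\in\{0,1\}$. Let $\bc'$ and $\bc$ be the cells of the partitions $(2^a,1^b)$ and $(2^{a-2},1^{b+4})$. Then $\bc<\bc'$. The difference $e=\nu(\bc')-\beta(\bc)$ equals $a-10$ if $b=0$ and $a-15$ if $b=1$, so it is positive.

Take $y$ as in Proposition \ref{Pro:growth}. By \eqref{eq:phi}, the element $\phi_\bc(C_y)$ is supported in lengths at most $Kn$. Lemma \ref{Lem:count} then shows that some $t_z$ occurs in it with coefficient at least $n^e/K$. By Theorem \ref{Th:cells}(2), the product $t_zt_{z^{-1}}$ contains $t_d$ for some $d\in\mathcal D_\bc$. So Theorem \ref{Th:cells}(3) gives
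\[
h_{y,z^{-1}}^d\ge n^e/K .
\]

Let $h_{y,z^{-1}}^x(v)$ denote the structure constants of the Hecke algebra. They are symmetric under $v\mapsto v^{-1}$, have nonnegative coefficients, and specialise to $h_{y,z^{-1}}^x$ at $v=1$. Applying the standard trace to the product of the two Kazhdan--Lusztig basis elements gives
\[
\sum_up_{u,y}\,p_{u,z}=\sum_xh_{y,z^{-1}}^x(v)\,p_{1,x}.
\]
The polynomial $p_{1,d}$ contains the monomial $v^{l(d)}$. Hence $v^{l(d)}h_{y,z^{-1}}^d(v)$ is bounded coefficientwise by the left side, and in particular is a polynomial. By symmetry its degree is at most $2l(d)$. Thus
\[
\sum_{i\le2l(d)}e_i(y,z)\ge n^e/K .
\]
Since $\mathcal D_\bc$ is finite, one of finitely many functions $e_i$ is unbounded. Finally, $y$ and $z$ lie in the same coset of $W$, and we translate them into $W$ by an element of $\Omega$.
\end{proof}

\section{Leading coefficients in the exceptional types}\label{sec:exceptional}

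The orbits we use are listed in Table \ref{Tab:exceptional} by their Bala--Carter labels. Their dimensions can be found in \cite[\S8.4]{CM}, and their centralisers in \cite[Appendix A]{AEM}.

\begin{table}[h]
\[
\begin{array}{c|cccc|cccc|c}
\g&\OO'&\dim&\g^\natural&\nu&\OO&\dim&\g^\natural&\beta&e\\ \hline
F_4&B_3&42&A_1&1&F_4(a_3)&40&0&0&1\\
E_6&D_4&60&A_2&3&D_4(a_1)&58&\C^2&2&1\\
E_7&D_4&96&C_3&9&D_4(a_1)&94&A_1\times A_1\times A_1&6&3\\
E_8&D_4&168&F_4&24&D_4(a_1)&166&D_4&16&8
\end{array}
\]
\caption{Minimal degenerations in the exceptional types}
\label{Tab:exceptional}
\end{table}

\begin{proof}[Proof of Theorem \ref{Th:main} in the exceptional types]
In each row, $\OO$ lies in the closure of $\OO'$. In type $E$ this holds because the two orbits meet a Levi subalgebra of type $D_4$ in its subregular and regular orbits. For $F_4$, see the Hasse diagram in \cite{FJLS}.

The dimensions differ by two and nilpotent orbits have even dimension, so the degenerations are minimal. Theorem \ref{Th:criterion} applies with the values of $e$ in the last column.
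\end{proof}

In type $\widetilde F_4$ the unbounded weights already occur at a single vertex of the $W$-graph.

\begin{Co}
In the affine Weyl group of type $\widetilde F_4$ there is an element $z$ such that $\sup_y\mu(z,y)=\infty$.
\end{Co}

\begin{proof}
The orbit $F_4(a_3)$ has $\beta=0$, so its cell is finite by Lemma \ref{Lem:count}. The elements $z$ given by Theorem \ref{Th:criterion} all lie in this cell.
\end{proof}

\end{document}
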